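\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\dest}{dest}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Asymptotically Optimal Rank-Modulation Codes for DNA Storage with Shotgun Sequencing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation of the $\ell$-grams over an alphabet of size $q$ is feasible if it ranks them by their frequencies in some string. Writing $N=q^\ell$ and $n=q^{\ell-1}$, we prove that there are $\frac{N!}{n!}\Theta(\log q)^n$ feasible permutations for all $q\geq3$ and $\ell\geq2$, and that the base of the exponential is $(1+o(1))\ln q$ as $q\to\infty$, uniformly in $\ell$. In particular, the best code rate tends to exactly $1-\frac1q$ when $q$ is fixed and $\ell\to\infty$. In that regime we also obtain codes that are exponentially larger than the optimal systematic codes of Beeri and Schwartz, and whose strings have the optimal order of length, $q^{2\ell}$. Optimal systematic codes are shown to require length $q^{3\ell}$, up to a factor polynomial in $\ell$ in either direction, and some feasible permutations require length exponential in $q^\ell$.
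\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a DNA molecule is read by shotgun sequencing, the reader obtains a collection of its short substrings. Kiah, Puleo, and Milenkovic~\cite{KiaPulMil16} modeled the outcome as a noisy histogram of the $\ell$-grams of the molecule, called its profile vector, and designed codes directly for this histogram. One of their proposals was rank modulation, in which the data is carried by the relative order of the counts. Noise that leaves this order intact then causes no error.

The counts obey flow conservation in the De Bruijn graph, so only some orders of the $N=q^\ell$ $\ell$-grams over a $q$-ary alphabet can occur. These are the feasible permutations. Raviv, Schwartz, and Yaakobi~\cite{RavSchYaa19} studied their number, $F_{q,\ell}$. They gave recursive constructions, and proved that $F_{q,\ell}\leq N!\,(\frac{q-1}{q+1})^{(q^{\ell-1}-q^{\ell-3})/4}$ for $q,\ell\geq3$, a bound of asymptotic rate $1$.

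Beeri and Schwartz~\cite{BeeSch22} then constructed systematic codes of size $(N-n+1)!$, where $n=q^{\ell-1}$, using strings of length at most $q^{5\ell}$. No systematic code is larger. For fixed $q$, these codes have asymptotic rate $1-\frac1q$, and the size proved in~\cite{BeeSch22} for non-systematic codes is larger by a factor of $O(N)$. Among the questions left open there are the number of feasible permutations, whose asymptotic rate was only known to lie between $1-\frac1q$ and $1$, and the length of the strings, for which the lower bound was $\Omega(q^{2\ell})$. We are not aware of later progress on either question.

The goal of this paper is to answer both questions asymptotically. Our main result is that
\[ F_{q,\ell}=\frac{N!}{n!}\,\gamma_{q,\ell}^{\,n},\qquad \gamma_{q,\ell}=\Theta(\log q),\qquad \gamma_{q,\ell}=\ln q+O(\ln\ln q), \]
with absolute implied constants, for all $q\geq3$ and $\ell\geq2$. The lower bound is attained with strings of length polynomial in $N$. As $q\to\infty$, it exceeds the size of the codes of~\cite{BeeSch22} by a factor of $((1-o(1))\ee q\ln q)^n$. The upper bound shows that the asymptotic rate for fixed $q$ is exactly $1-\frac1q$. For every fixed $q\geq3$, including the DNA alphabet, we also improve size and length together: we gain a factor of about $(q!)^{n/q}$ in size while lowering the length from $O(q^{5\ell})$ to $O(q^{2\ell})$. We then show that the best length for optimal systematic codes lies between $\Omega(q^{3\ell}/\ell)$ and $O(\ell^5q^{3\ell})$, and that the worst feasible permutation needs length $2^{\Theta(N)}$. Our results on non-systematic codes are existence results, and we do not give efficient encoders for them.

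Counting feasible permutations amounts to counting the orders in which the coordinates of a vector in a given subspace can appear. For subspaces in general position this was done by Cover~\cite{Cov67}. The count also appears in the work of Kabluchko, Vysotsky, and Zaporozhets~\cite{KabVysZap17}, who show that it remains an upper bound without general position. Our upper bound is an application of this known fact. The subspace arising from the De Bruijn graph is far from general position, and the main work lies in the lower bound.

In Section~\ref{sec:pre} we fix notation and collect some basic tools. Section~\ref{sec:size} determines the asymptotic number of feasible permutations. Section~\ref{sec:len} contains the results on string length. Section~\ref{sec:conc} summarizes the paper and states what remains open.

\section{Preliminaries}
\label{sec:pre}

We write $[m]\eqdef\{0,1,\dots,m-1\}$ and take $\Sigma=[q]$ as the alphabet. We always assume $q\geq3$ and $\ell\geq2$, and set
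\[ N\eqdef q^\ell,\qquad n\eqdef q^{\ell-1},\qquad r\eqdef n-1,\qquad d\eqdef N-r. \]
Note that $q\leq n$ and $N\leq n^2$. For a real vector $x$ and a set $B$ of coordinates, $x(B)\eqdef\sum_{e\in B}x(e)$, and $\|x\|$ is the largest absolute value of an entry of $x$. The indicator vector of $B$ is $\one_B$, and the all-ones vector is $\one$.

\subsection{Profiles, permutations, and codes}

Our terminology follows~\cite{RavSchYaa19,BeeSch22}. For a finite set $A$, let $S_A$ be the set of bijections $\pi:A\to[|A|]$, which we call permutations. We refer to $\pi(a)$ as the rank of $a$. For $B\subseteq A$, the permutation $\pi|_B\in S_B$ orders $B$ as $\pi$ does. A vector $x\in\R^A$ \emph{satisfies} $\pi$ if $x(a)<x(a')$ whenever $\pi(a)<\pi(a')$.

\begin{definition}
The \emph{profile vector} of a cyclic string over $\Sigma$ lists the number of occurrences in it of each word of $\Sigma^\ell$. A permutation $\pi\in S_{\Sigma^\ell}$ is \emph{feasible} if the profile vector of some string satisfies it, and $\len(\pi)$ is the least length of such a string. The set of feasible permutations is $\Phi_{q,\ell}$, and
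\[ F_{q,\ell}\eqdef|\Phi_{q,\ell}|,\qquad R_{q,\ell}\eqdef\frac{\log F_{q,\ell}}{\log N!},\qquad \Phi_{q,\ell}(L)\eqdef\{\pi\in\Phi_{q,\ell}:\len(\pi)\leq L\}. \]
\end{definition}

Since the $N$ counts must be distinct, $\len(\pi)\geq\binom N2$. A \emph{code} is a subset $\cC\subseteq\Phi_{q,\ell}$. It is \emph{systematic} with \emph{information set} $I\subseteq\Sigma^\ell$ if $\pi\mapsto\pi|_I$ is a bijection from $\cC$ to $S_I$. By~\cite{BeeSch22}, the largest possible size of $I$ is $d$, and it is attained by a code contained in $\Phi_{q,\ell}(N^5)$. Systematic codes with $|I|=d$ are called \emph{optimal}.

\subsection{Balanced vectors and tensions}

The De Bruijn graph $G_{q,\ell-1}=(V,E)$ has $V=\Sigma^{\ell-1}$ and $E=\Sigma^\ell$. An edge $e$ leads from its prefix $\src(e)$ to its suffix $\dest(e)$. Every ordered pair of vertices is joined by exactly one directed walk of length $\ell-1$. For $U\subseteq V$, the sets of edges entering $U$ from its complement, and leaving $U$ for its complement, are $\Ein(U)$ and $\Eout(U)$.

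A vector $x\in\R^E$ is \emph{balanced} if $x(\Ein(U))=x(\Eout(U))$ for every singleton $U$, and hence for every $U\subseteq V$. Profile vectors are balanced, and so is $\one$. By Euler's theorem, every balanced vector of positive integers is a profile vector. If $T$ is a spanning tree, with directions ignored, then every vector on $E\setminus T$ has a unique balanced extension. The cut determined by an edge of $T$ expresses the value on that edge as a combination of the values on $E\setminus T$, with coefficients in $\{0,\pm1\}$. Thus, the balanced vectors form a space of dimension $d$.

The next lemma is a quantitative form of an observation from~\cite{RavSchYaa19}. It shows that $\Phi_{q,\ell}$ is exactly the set of permutations satisfied by real balanced vectors.

\begin{lemma}
\label{lem:round}
Suppose a balanced $x\in\R^E$ satisfies $\pi$, and any two of its entries differ by at least $\tau>0$ and at most $D$. Then $\pi$ is feasible and $\len(\pi)\leq3ND/\tau$.
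\end{lemma}
\begin{IEEEproof}
The incidence matrix of a directed graph is totally unimodular~\cite[Ch.~19]{Sch86}. We may therefore round each entry of $2x/\tau$ to its floor or its ceiling so that the vector remains balanced. Each entry moves by less than $1$, so $\pi$ is still satisfied. Add a multiple of $\one$ to make the least entry $1$. The result is a profile vector whose entries are at most $2D/\tau+3$. This is at most $3D/\tau$, since $D/\tau\geq N-1\geq3$.
\end{IEEEproof}

A \emph{tension} is a vector $\phi\in\R^E$ of the form $\phi(e)=f(\dest(e))-f(\src(e))$, where $f\in\R^V$. The tensions form the orthogonal complement of the space of balanced vectors, which has dimension $r$.

For $a\in\Sigma$, let $T_a$ be the set of edges with last letter $a$, except for the loop $a^\ell$. Following $T_a$, every vertex reaches $a^{\ell-1}$ within $\ell-1$ steps. Hence, $T_0,\dots,T_{q-1}$ are edge-disjoint spanning trees, and every tension satisfies
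\begin{equation}
\label{eq:tree}
\|\phi\|\leq2\ell\max_{t\in T_a}|\phi(t)|\qquad\text{for all $a\in\Sigma$.}
\end{equation}
Combining this with the standard maximal-determinant argument gives the following.

\begin{lemma}
\label{lem:dual}
Let $X$ be a linear space of tensions, and let $a\in\Sigma$. There exist $S\subseteq T_a$ with $|S|=\dim X$, and tensions $\psi_t\in X$ for $t\in S$, such that $\|\psi_t\|\leq2\ell$, $\psi_t(t)=1$, and $\psi_t(t')=0$ for all $t'\in S\setminus\{t\}$.
\end{lemma}
\begin{IEEEproof}
Write a basis of $X$, restricted to $T_a$, as the rows of a matrix. By~\eqref{eq:tree} the rows are independent. Let $S$ index a maximal square submatrix whose determinant has the largest absolute value, and let $\psi_t$, $t\in S$, be the basis of $X$ that restricts to the identity matrix on $S$. By Cramer's rule, $|\psi_t|\leq1$ on $T_a$. Now apply~\eqref{eq:tree}.
\end{IEEEproof}

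\section{Asymptotically Optimal Codes for Feasible Permutations}
\label{sec:size}

In this section we prove the main result. We first obtain large codes with strings of polynomial length, and then give a matching upper bound that holds for all codes.

\subsection{Construction}

We count permutations indirectly, through partitions of $E$ whose blocks may be ordered internally at will.

\begin{definition}
Let $\Phi\subseteq S_A$. A partition $\cP$ of $A$ is \emph{free in $\Phi$} if its blocks can be ordered so that $\Phi$ contains every permutation that ranks each block entirely below all later blocks. The \emph{weight} of $\cP$ is $w(\cP)\eqdef\prod_{B\in\cP}(|B|-1)!$.
\end{definition}

These weights are the ones that occur in Zaslavsky's region count~\cite{Zas75} for the hyperplanes $x(a)=x(a')$. We need an inequality for an arbitrary set of permutations, because we restrict the length of the strings. It is an analogue of the reverse Sauer inequality for set systems (see~\cite{BolRad95}).

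\begin{lemma}
\label{lem:free}
For every $\Phi\subseteq S_A$ we have $|\Phi|\geq\sum_{\cP}w(\cP)$, where $\cP$ ranges over the partitions that are free in $\Phi$.
\end{lemma}
\begin{IEEEproof}
We use induction on $|A|$, the case $|A|=1$ being clear. Fix $p\in A$, and let $A'=A\setminus\{p\}$ and $\Phi'=\{\pi|_{A'}:\pi\in\Phi\}$. For $j\in A'$, let $\Phi_j$ consist of those $\rho\in S_{A'}$ for which inserting $p$ immediately below $j$, and inserting $p$ immediately above $j$, both give members of $\Phi$. If $\rho$ has $m\geq1$ extensions in $\Phi$, then at most $m-1$ pairs of their insertion positions are adjacent, so $\rho$ lies in at most $m-1$ of the sets $\Phi_j$. Therefore,
\begin{equation}
\label{eq:del}
|\Phi|\geq|\Phi'|+\sum_{j\in A'}|\Phi_j|.
\end{equation}

Let $\cP$ be free in $\Phi$, let $B$ be its block containing $p$, and let $\cP'$ be the induced partition of $A'$. If $B=\{p\}$, then $\cP'$ is free in $\Phi'$, has the same weight as $\cP$, and determines $\cP$. Otherwise, $w(\cP)=(|B|-1)w(\cP')$, the partition $\cP'$ is free in $\Phi_j$ for each of the $|B|-1$ elements $j\in B\setminus\{p\}$, and each such pair $(\cP',j)$ determines $\cP$. The claim follows by applying the induction hypothesis to each term on the right of~\eqref{eq:del}.
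\end{IEEEproof}

Our free partitions will have about $n$ blocks. Of these, $r$ are used to restore balance, which requires the following property.

\begin{definition}
A tuple $(B_1,\dots,B_m)$ of disjoint subsets of $E$ is \emph{$\Lambda$-independent} if there are tensions $\phi_1,\dots,\phi_m$ with $\|\phi_i\|\leq\Lambda$, $\phi_i(B_i)=1$, and $\phi_i(B_j)=0$ for $j\neq i$. In particular, the sets are non-empty.
\end{definition}

For the rest of this subsection $q$ exceeds a sufficiently large absolute constant, $\ell\geq2$ is arbitrary, and all implied constants are absolute. We set
\[ \alpha\eqdef\frac1{(\ln q)^2},\quad K\eqdef\alpha^{-3},\quad \Gamma\eqdef\ln\frac q{K^2},\quad s\eqdef\lceil\alpha n\rceil,\quad g\eqdef r-2s,\quad k\eqdef\lceil n^{3/4}\rceil. \]
Thus $\Gamma=\ln q-12\ln\ln q$, and $s\leq2\alpha n$ because $n\geq q$. We reserve the seven trees in $E^*\eqdef T_0\cup\dots\cup T_6$ for later use. Let $\cB$ be the set of $4\ell$-independent tuples $\bB=(B_1,\dots,B_g)$ of subsets of $E\setminus E^*$. For such a tuple define
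\[ |\bB|\eqdef\sum_{i=1}^g|B_i|,\qquad \omega(\bB)\eqdef(N-|\bB|)!\prod_{i=1}^g(|B_i|-1)!. \]
To show that $\cB$ is large we choose the sets at random, and test each one against the span of all the others. This is a familiar way to bound the least singular value of a random matrix (e.g., see~\cite{RudVer08}).

\begin{lemma}
\label{lem:many}
We have $\sum_{\bB\in\cB}\omega(\bB)\geq N!\,\Gamma^g\,\ee^{-O(n/\ln q)}$.
\end{lemma}
\begin{IEEEproof}
Let $h=r-s$. Choose $p_1,\dots,p_h$ independently from the interval $[K/N,1/(Kn)]$ with probability density $1/(\Gamma p)$, and put $p_0=1-\sum_{i=1}^hp_i\geq1-1/K$. Then label the edges of $E\setminus E^*$ independently, using label $i\in\{0,\dots,h\}$ with probability $p_i$. Let $B_i$ be the set of edges labeled $i$. Call an index $i\geq1$ \emph{good} if some tension $\phi$ with $\|\phi\|\leq4\ell$ has $\phi(B_i)=1$ and $\phi(B_j)=0$ for all $j\notin\{0,i\}$. Otherwise, call it \emph{bad}.

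We first bound the probability that a given index $i$ is bad. The set $O=\bigcup_{j\notin\{0,i\}}B_j$ has expected size at most $N/K$. By Markov's inequality, $|O|>qs/4$ with probability at most $4/(\alpha K)$. Condition on $p_1,\dots,p_h$ and on the sets $B_j$, $j\notin\{0,i\}$, and assume $|O|\leq qs/4$. The edges outside $E^*\cup O$ now join $B_i$ independently, each with probability $p_i/(p_i+p_0)\geq K/N$.

Choose an $s$-dimensional space of tensions $\phi$ satisfying $\phi(B_j)=0$ for all $j\notin\{0,i\}$. Applying Lemma~\ref{lem:dual} to it gives a set $Y_a\subseteq T_a$ of size $s$ for each $a\geq7$. The set $Y=\bigcup_{a\geq7}Y_a\setminus O$ satisfies
\[ |Y|\geq(q-7)s-\frac{qs}4\geq\frac{qs}2\geq\frac{\alpha N}2. \]
Hence, $B_i\cap Y=\emptyset$ with probability at most $\ee^{-\alpha K/2}$.

Next, let $D$ be any possible value of $B_i$, and let $t,t'\in Y\setminus D$ be distinct edges from the same $Y_a$. The tension $\psi_t$ of Lemma~\ref{lem:dual} satisfies
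\[ \psi_t(D\cup\{t\})-\psi_t(D\cup\{t'\})=1. \]
One of the two terms has absolute value at least $\frac12$. If $B_i$ equals the corresponding set, then a multiple of $\psi_t$ shows that $i$ is good. Thus, for each $D$, at most $q$ edges $t\in Y\setminus D$ make $i$ bad when $B_i=D\cup\{t\}$. Moreover,
\[ \Pr[B_i=D\cup\{t\}]=\frac{p_i}{p_0}\Pr[B_i=D]\leq\frac2{Kn}\Pr[B_i=D]. \]
Summing over $D$ and these $t$, the probability that $i$ is bad and $B_i\cap Y\neq\emptyset$ is at most $2q/(Kn)\leq2/K$. Removing the conditioning, we get
\[ \Pr[i\text{ is bad}]\leq\frac4{\alpha K}+\ee^{-\alpha K/2}+\frac2K\leq\frac\alpha2. \]

The expected number of bad indices is therefore at most $s/2$. With probability at least $\frac12$ there are at least $h-s=g$ good indices, and the sets with good indices form a $4\ell$-independent tuple. The distribution is symmetric in $1,\dots,h$, so
\begin{equation}
\label{eq:prob}
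\Pr[(B_1,\dots,B_g)\in\cB]\geq\frac12\binom hs^{-1}\geq\frac12\Bigl(\frac\alpha\ee\Bigr)^s=\ee^{-O(n/\ln q)}.
\end{equation}

Finally, fix $\bB\in\cB$, with sets of sizes $b_1,\dots,b_g\geq1$. We have
\begin{align*}
\Pr[(B_1,\dots,B_g)=\bB]
&=\Gamma^{-g}\int_{[K/N,\,1/(Kn)]^g}\Bigl(1-\sum_{i=1}^gp_i\Bigr)^{N-7r-|\bB|}\prod_{i=1}^gp_i^{b_i-1}\,dp\\
&\leq\Gamma^{-g}\Bigl(1-\frac1K\Bigr)^{-7r}\frac{\omega(\bB)}{N!}.
\end{align*}
Here we bounded $(1-\sum p_i)^{-7r}$ by $(1-1/K)^{-7r}$, enlarged the domain to the simplex $\{p_i>0,\ \sum p_i<1\}$, and evaluated the resulting Dirichlet integral. Summing over $\bB\in\cB$ and comparing with~\eqref{eq:prob} proves the claim.
\end{IEEEproof}

We now use the reserved trees to turn each tuple in $\cB$ into many free partitions. One tree completes the tuple to $r$ independent sets. The other six ensure that balance does not force two blocks to share a value.

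\begin{lemma}
\label{lem:complete}
For every $\bB\in\cB$ there is a set $S\subseteq T_6$ of size $2s$ with the following property. Let $A=E\setminus(S\cup B_1\cup\dots\cup B_g)$. For at least half of the colorings $A\to[k]$, the partition consisting of $B_1,\dots,B_g$, the singletons of $S$, and the non-empty color classes is free in $\Phi_{q,\ell}(N^{10})$.
\end{lemma}
\begin{IEEEproof}
Let $\phi_1,\dots,\phi_g$ witness the $4\ell$-independence of $\bB$. The tensions $\phi$ with $\phi(B_1)=\dots=\phi(B_g)=0$ form a space of dimension $2s$. Apply Lemma~\ref{lem:dual} to this space and to $T_6$, obtaining $S$ and the tensions $\psi_t$. Let $B_{g+1},\dots,B_r$ be the singletons of $S$, and let $\phi_{g+1},\dots,\phi_r$ be the corresponding $\psi_t$. For $i\leq g$, replace $\phi_i$ with $\phi_i-\sum_{t\in S}\phi_i(t)\psi_t$. Since $4\ell+2s\cdot8\ell^2\leq12\ell^2n$, the tensions $\phi_1,\dots,\phi_r$ now witness that $(B_1,\dots,B_r)$ is $12\ell^2n$-independent. In particular, they are a basis of the space of tensions. For any $z\in\R^E$, the vector
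\[ Pz\eqdef z-\sum_{i=1}^r\langle\phi_i,z\rangle\one_{B_i} \]
is orthogonal to every $\phi_i$, and is therefore balanced. Also, $\|Pz\|\leq M\|z\|$ with $M\eqdef24\ell^2nN$.

Color $A$ uniformly at random, and let $A_c$, $c\in[k]$, be the color classes. Put $\eta=1/(4\ell N)$. We claim that with probability at least $\frac12$,
\begin{equation}
\label{eq:two}
\text{each $\phi$ of the form $\phi_i$ or $\phi_i-\phi_j$, $i\neq j$, has $|\phi(A_c)|\geq\eta$ for at least two colors $c$.}
\end{equation}
Fix such a $\phi$. Since $\phi(B_i)=1$, we have $\|\phi\|\geq1/N$. By~\eqref{eq:tree}, each of $T_0,\dots,T_5\subseteq A$ contains an edge on which $|\phi|\geq2\eta$. Choose one such edge from each of these trees, and color the rest of $A$ first. Call a color \emph{heavy} if the sum of $\phi$ over its edges so far has absolute value at least $\eta$. If there are at least eight heavy colors, then two of them receive none of the six edges, as required.

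Otherwise, color the six edges one at a time. Say that an edge \emph{collides} if it receives a heavy color or the color of an earlier one of the six. Given the past, this has probability at most $12/k$. Suppose at most two edges collide. Then at least four edges receive distinct colors that are not heavy, and at least two of these colors receive no other edge of the six. Both of those have $|\phi(A_c)|\geq2\eta-\eta$. As there are at most $n^2$ choices of $\phi$, the probability that~\eqref{eq:two} fails is at most $n^2\binom63(12/k)^3=O(n^{-1/4})$. This proves the claim.

It remains to show that a coloring satisfying~\eqref{eq:two} gives a free partition. For $y\in[0,1]^k$, the balanced vector $x_y\eqdef P(\sum_cy_c\one_{A_c})$ equals $y_c$ on $A_c$, and $-\sum_cy_c\phi_i(A_c)$ on $B_i$. The difference between its values on any two blocks is a linear form in $y$ having a coefficient of absolute value at least $\eta$. For two color classes this is clear, and for $B_i,B_j$ it follows from~\eqref{eq:two}. For $B_i,A_c$ we apply~\eqref{eq:two} to $\phi_i$ and take a color other than $c$. Let $\delta=\eta/(4n^2)$. For uniformly random $y$, each difference has absolute value less than $\delta$ with probability at most $2\delta/\eta=1/(2n^2)$. There are fewer than $2n^2$ pairs of blocks, so we may fix $y$ for which all the block values are at least $\delta$ apart.

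Order the blocks by these values, and let $\pi$ be any permutation that ranks each block below all later ones. Regard $\pi$ as a vector in $\R^E$, and define
\[ x\eqdef x_y+\tau P\pi,\qquad\tau\eqdef\frac\delta{3MN}. \]
This vector is balanced. If $e,e'$ lie in the same block, then $x(e)-x(e')=\tau(\pi(e)-\pi(e'))$. Since $\|\tau P\pi\|\leq\delta/3$, entries from different blocks keep their order and stay at least $\delta/3\geq\tau$ apart. Thus $x$ satisfies $\pi$, and its entries differ by at least $\tau$ and at most $3M$. By Lemma~\ref{lem:round},
\[ \len(\pi)\leq\frac{9NM}\tau=\frac{27M^2N^2}\delta=O(\ell^5n^4N^5), \]
which is at most $N^{10}$ for large $q$.
\end{IEEEproof}

The three lemmas combine to give the lower bound.

\begin{theorem}
\label{th:lower}
For all sufficiently large $q$ and all $\ell\geq2$,
\[ |\Phi_{q,\ell}(N^{10})|\geq\frac{N!}{n!}\bigl(\ln q-12\ln\ln q-O(1)\bigr)^n. \]
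\end{theorem}
\begin{IEEEproof}
Consider all triples consisting of a tuple $\bB\in\cB$, an ordering of the set $S$ that Lemma~\ref{lem:complete} assigns to it, and a coloring of $A$ that gives a free partition. Give $B_1,\dots,B_g$ and the ordered singletons the labels $1,\dots,r$, and give $A_c$ the label $r+1+c$. The labeled partition determines the triple, so each partition arises from at most $(r+k)!\leq n!\,N^k$ triples.

Fix $\bB$, and let $a=|A|=N-|\bB|-2s$. There are at least $(2s)!\,k^a/2$ triples containing $\bB$. A multinomial coefficient $a!/\prod_c|A_c|!$ is at most $k^a$, so every coloring has
\[ \prod_{c:A_c\neq\emptyset}(|A_c|-1)!\geq\frac{a!}{k^aN^k}\geq\frac{(N-|\bB|)!}{k^aN^{k+2s}}. \]
By Lemma~\ref{lem:free} and then Lemma~\ref{lem:many},
\[ |\Phi_{q,\ell}(N^{10})|\geq\frac{(2s)!}{2\,n!\,N^{2k+2s}}\sum_{\bB\in\cB}\omega(\bB)
\geq\frac{N!}{n!}\,\Gamma^n\cdot\frac{(2s)!}{N^{2s}}\cdot\frac1{2N^{2k}}\cdot\frac1{\Gamma^{2s+1}}\cdot\ee^{-O(n/\ln q)}. \]
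Each of the last three fractions is at least $\ee^{-O(n/\ln q)}$. Indeed, $(2s)!/N^{2s}\geq(\alpha/(\ee q))^{2s}$ and $s=O(n/(\ln q)^2)$, while $k\ln N=O(n^{3/4}\ln n)$ and $\ln q\leq\ln n$. The theorem follows because $\Gamma\ee^{-O(1/\ln q)}=\Gamma-O(1)$.
\end{IEEEproof}

\subsection{Upper Bound}

For a linear space $X\subseteq\R^A$, let $\Psi(X)\subseteq S_A$ be the set of permutations satisfied by vectors of $X$. The next lemma is a convenient form of Cover's recursion~\cite{Cov67}. We include the proof since we need it without a general-position assumption.

\begin{lemma}
\label{lem:cover}
If $|A|=m\geq1$ and $\theta\geq1$, then $|\Psi(X)|\leq\theta^{\dim X-m}\prod_{i=0}^{m-1}(\theta+i)$.
\end{lemma}
\begin{IEEEproof}
The claim is clear if $m=1$ or $\Psi(X)=\emptyset$. Otherwise, fix $p\in A$. Let $X'$ and $X_j$, $j\neq p$, be obtained by deleting coordinate $p$ from $X$ and from $\{x\in X:x(p)=x(j)\}$, respectively. Then $\dim X'\leq\dim X$. Also, $\dim X_j\leq\dim X-1$, since some vector of $X$ has distinct entries.

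Suppose $\rho\in S_{A\setminus\{p\}}$ has $u\geq1$ extensions in $\Psi(X)$. Then $\rho\in\Psi(X')$. Take vectors of $X$ satisfying the extensions in which $p$ is ranked lowest and highest. Along the segment joining them, the coordinates other than $p$ satisfy $\rho$, and $x(p)$ meets at least $u-1$ of them. Hence, $\rho\in\Psi(X_j)$ for at least $u-1$ values of $j$. By induction,
\[ |\Psi(X)|\leq|\Psi(X')|+\sum_{j\neq p}|\Psi(X_j)|\leq(\theta+m-1)\,\theta^{\dim X-m}\prod_{i=0}^{m-2}(\theta+i), \]
as claimed.
\end{IEEEproof}

\begin{theorem}
\label{th:upper}
For all $q\geq3$, $\ell\geq2$, and real $1\leq t\leq n$,
\[ F_{q,\ell}\leq3n^2\,\frac{N!}{n!}\left(\frac t{(1-\ee^{-t})^q}\right)^n. \]
\end{theorem}
\begin{IEEEproof}
Let $\theta=n/t$ and $z=1-\ee^{-t}$. The power series of $(1-z)^{-\theta}$ has non-negative coefficients, and its $N$th coefficient is $\frac1{N!}\prod_{i=0}^{N-1}(\theta+i)$. Applying Lemma~\ref{lem:cover} to the space of balanced vectors therefore gives
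\[ F_{q,\ell}\leq\theta^{1-n}N!\,z^{-N}(1-z)^{-\theta}=\theta\,N!\left(\frac\ee n\right)^n\left(\frac t{z^q}\right)^n. \]
Now use $\theta\leq n$ and $n!\leq3n(n/\ee)^n$.
\end{IEEEproof}

We can now state the main result of the paper.

\begin{theorem}
\label{th:main}
Define $\gamma_{q,\ell}>0$ by $F_{q,\ell}=\frac{N!}{n!}\gamma_{q,\ell}^{\,n}$. There are absolute constants $c,C>0$ such that for all $q\geq3$ and $\ell\geq2$,
\[ \max\{c\ln q,\ \ln q-12\ln\ln q-C\}\leq\gamma_{q,\ell}\leq\ln q+\ln\ln q+C. \]
The same bounds hold with $|\Phi_{q,\ell}(N^{10})|$ in place of $F_{q,\ell}$.
\end{theorem}
\begin{IEEEproof}
Take $t=\ln(q\ln q)\in[1,n]$ in Theorem~\ref{th:upper}. Both $(1-\ee^{-t})^{-q}$ and $(3n^2)^{1/n}$ are $1+O(1/\ln q)$, which gives the upper bound. For large $q$ the lower bound is Theorem~\ref{th:lower}. For the finitely many remaining $q$, the codes of~\cite{BeeSch22} give $|\Phi_{q,\ell}(N^5)|\geq(N-n)!\geq\frac{N!}{n!}(\ee q)^{-n}$, and we adjust $c$ and $C$.
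\end{IEEEproof}

\begin{corollary}
\label{cor:rate}
Uniformly for $q\geq3$ and $\ell\geq2$,
\[ R_{q,\ell}=1-\frac{\ell-1}{\ell q}+O\left(\frac{\ln\ln q}{\ell q\ln q}\right). \]
In particular, $\lim_{\ell\to\infty}R_{q,\ell}=1-\frac1q$ for every $q\geq3$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{th:main} and Stirling's formula, $\ln(N!/F_{q,\ell})=n(\ell-1)\ln q+O(n\ln\ln q)$. Divide by $\ln N!=N\ell\ln q-O(N)$.
\end{IEEEproof}

Thus, the codes of~\cite{BeeSch22} have the best possible limiting rate when $q$ is fixed. When $\ell$ is fixed and $q\to\infty$, their redundancy $\ln(N!/d!)$ is asymptotic to $n\ell\ln q$, whereas the optimum is asymptotic to $n(\ell-1)\ln q$. For $\ell=2$, Theorem~\ref{th:lower} halves the redundancy.

\section{String Length}
\label{sec:len}

Theorem~\ref{th:lower} needs a large alphabet, and its strings are much longer than $\binom N2$. In this section $q\geq3$ is any fixed integer, $\ell\to\infty$, and implied constants may depend on $q$.

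We shall use a local way of changing a balanced vector. For $w\in\Sigma^{\ell-2}$, arrange the edges $awb$ in a $q\times q$ \emph{table} $E_w$, with rows indexed by $a$ and columns by $b$. The $n/q$ tables partition $E$. Row $a$ holds all the edges with source $aw$, and column $b$ holds all the edges with destination $wb$. Hence, a vector supported on one table is balanced whenever its row sums and column sums are zero.

\subsection{Large Codes with Shortest-Order Strings}

Beeri and Schwartz~\cite{BeeSch22} restore balance along one fixed Hamiltonian cycle. We keep their idea, but raise the cycle above all other edges. It can then be read from the permutation, so the choice of cycle also carries information. We rely on two classical results:
\begin{itemize}
\item The graph $G_{q,\ell-1}$ has $(q!)^{n/q}/n$ Hamiltonian cycles~\cite{VanDeb51}.
\item If $Q,S\subseteq\R^m$ are convex and symmetric about the origin, and $Q$ is bounded, then $\vol(Q\cap(S+z))\leq\vol(Q\cap S)$ for all $z\in\R^m$. This is Anderson's inequality~\cite{And55}.
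\end{itemize}

\begin{theorem}
\label{th:short}
For every $q\geq3$ and $\varepsilon>0$ there is a constant $C$ such that for all sufficiently large $\ell$,
\[ |\Phi_{q,\ell}(Cq^{2\ell})|\geq d!\,(q!)^{n/q}\,\ee^{-\varepsilon n}. \]
\end{theorem}
\begin{IEEEproof}
Choose a positive integer $L$ and a real $0<\delta<1$ such that
\begin{equation}
\label{eq:choice}
(4qL+1)^{-1/L}(1-\delta)(1+\delta)^{-q}\geq\ee^{-\varepsilon/2}.
\end{equation}
Fix a Hamiltonian cycle $H$ with consecutive edges $e_0,\dots,e_{n-1}$. Let $I=E\setminus H$, $m=N-n$, and $Q=[-1,1]^I$. Each $z\in\R^I$ has a unique balanced extension $\hat z$ with $\hat z(e_0)=0$, and $\hat z$ is linear in $z$. For $z\in Q$, balance at $\src(e_i)$ gives $|\hat z(e_i)-\hat z(e_{i-1})|\leq2q$.

We first keep the entries on $H$ bounded. Let $S$ be the set of all $z\in\R^I$ such that $|\hat z(e_i)|\leq1$ for every $i\in[n]$ divisible by $L$. It is convex and symmetric. Classify the points $z\in Q$ by the sequence $\lfloor\hat z(e_0)\rfloor,\lfloor\hat z(e_L)\rfloor,\lfloor\hat z(e_{2L})\rfloor,\dots$. This sequence starts at $0$ and has steps of absolute value at most $2qL$, so there are at most $(4qL+1)^{n/L}$ classes. The class of $z$ is contained in $S+z$. By Anderson's inequality, $Z\eqdef Q\cap S$ satisfies
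\[ \vol(Z)\geq2^m(4qL+1)^{-n/L}. \]
Moreover, $\|\hat z\|\leq2qL$ for all $z\in Z$.

Next, we separate the entries. Fix a $q\times q$ matrix $W$ with zero row and column sums, whose entries are distinct, non-zero, and at most $1$ in absolute value. For example, take a small multiple of $(\mu_a\nu_b)_{a,b}$, where $\mu=(1,2,\dots,q-1,-\binom q2)$, and $\nu$ is a zero-sum vector whose first $q-1\geq2$ entries are linearly independent over the rationals. Let $\beta>0$ be the least absolute value of an entry of $W$ or of a difference of two entries, and put $\kappa=\beta\delta^2/(2q^2)$. Call a vector \emph{separated} if any two of its entries differ by at least $\kappa/N$.

Let $y$ be the balanced vector that equals $t_wW$ on the table $E_w$, where the $t_w$ are independent and uniform in $[0,\delta]$. Fix $z\in Z$, and reveal the $t_w$ one at a time. When $t_w$ is revealed, we require each entry of $\hat z+y$ in $E_w$ to be at least $\kappa/N$ away from the other entries of $E_w$ and from those of earlier tables. These are at most $q^2N$ requirements, and each excludes an interval of values of $t_w$ of length at most $2\kappa/(\beta N)$. The total excluded length is at most $\delta^2$. Thus, $\hat z+y$ is separated with probability at least $(1-\delta)^{n/q}$. By averaging, we may fix $y$ so that $Z'\eqdef\{z\in Z:\hat z+y\text{ is separated}\}$ has volume at least $(1-\delta)^{n/q}\vol(Z)$.

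The set $Z'+y|_I$ lies in the cube $[-1-\delta,1+\delta]^I$. The points of this cube that satisfy a given permutation of $I$ have volume $(2+2\delta)^m/m!$. By~\eqref{eq:choice}, the points of $Z'+y|_I$ therefore satisfy at least $m!\,\ee^{-\varepsilon n/2}$ different permutations of $I$.

For $z\in Z'$, consider the balanced vector $x=\hat z+y+(2qL+4)\one_H$. Its entries on $I$ lie in $[-2,2]$, and its entries on $H$ lie in $[3,4qL+5]$. Hence, $x$ is separated and gives $H$ the top $n$ ranks. By Lemma~\ref{lem:round}, the permutation it satisfies belongs to $\Phi_{q,\ell}(CN^2)$, where $C=3(4qL+7)/\kappa$. Different Hamiltonian cycles yield disjoint sets of permutations, so
\[ |\Phi_{q,\ell}(CN^2)|\geq\frac{(q!)^{n/q}}n\,m!\,\ee^{-\varepsilon n/2}. \]
Finally, $m!=d!/d$, and $nd\leq\ee^{\varepsilon n/2}$ for large $\ell$.
\end{IEEEproof}

For the DNA alphabet we have $(4!)^{1/4}>2.2$. For large $\ell$, Theorem~\ref{th:short} thus gives codes at least $2.2^n$ times as large as any systematic code, with strings whose length is within a constant factor of the minimum.

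\subsection{Systematic Codes}

We now ask how short the strings of an optimal systematic code can be. The bound $q^{5\ell}$ of~\cite{BeeSch22} includes a scaling factor of about $n^2$, which is used to break ties. We replace it by a factor polynomial in $\ell$, using random shifts at successively finer scales, in the spirit of the random delays of Leighton, Maggs, and Rao~\cite{LeiMagRao94}.

Let $\lambda\eqdef\lceil\log_2n\rceil$. For $0\leq j\leq\lambda$, put $L_j\eqdef180\lambda^32^j$, and let $\cJ_j$ be the partition of $[n]$ into consecutive intervals of length $2^j$, the last one possibly shorter.

\begin{lemma}
\label{lem:shift}
For any integers $a_0,\dots,a_{n-1}$ there are integers $\xi_{j,J}$, for $0\leq j\leq\lambda$ and $J\in\cJ_j$, such that $|\xi_{j,J}|<L_j$ and the $n$ numbers $a_i+\sum_{(j,J):i\in J}\xi_{j,J}$ are distinct.
\end{lemma}
\begin{IEEEproof}
Let $\rho_j=\frac13(1+1/\lambda)^{\lambda-j}$, so $\frac13\leq\rho_j<1$. We apply the shifts in rounds $j=\lambda,\dots,0$. We maintain the property that, before round $j$, every window of $L_j$ consecutive integers contains at most $\rho_jL_j$ of the current numbers, counted with multiplicity. This holds initially, since $L_\lambda/3\geq n$.

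In round $j\geq1$, choose the $\xi_{j,J}$ independently and uniformly from $[L_j]$. The expected count of numbers landing on any given integer is at most $\rho_j$. The count in a window of length $L_{j-1}$ is thus a sum of independent variables in $[0,2^j]$, one for each $J$, with total mean at most $\rho_jL_{j-1}$. By the Chernoff bound, it exceeds $(1+1/\lambda)\rho_jL_{j-1}=\rho_{j-1}L_{j-1}$ with probability at most
\[ \exp\left(-\frac{\rho_jL_{j-1}}{3\lambda^22^j}\right)\leq\ee^{-10\lambda}. \]
At most $2nL_j\leq360\lambda^34^\lambda$ such windows can receive any number, and $360\lambda^34^\lambda\ee^{-10\lambda}<\frac12$. So the property is preserved with probability more than $\frac12$.

Before round $0$, each window $[uL_0,(u+1)L_0)$, with $u$ an integer, contains fewer than $L_0$ numbers. The intervals of $\cJ_0$ are singletons, so we may move these numbers to distinct integers of their window.
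\end{IEEEproof}

\begin{theorem}
\label{th:sys}
For every fixed $q\geq3$:
\begin{enumerate}
\item There is an optimal systematic code all of whose codewords satisfy $\len(\pi)=O(\ell^5q^{3\ell})$.
\item Every optimal systematic code has a codeword with $\len(\pi)=\Omega(q^{3\ell}/\ell)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For the first claim, let $H$ be a Hamiltonian cycle with consecutive edges $e_0,\dots,e_{n-1}$. We use the information set of~\cite{BeeSch22}, namely $I=(E\setminus H)\cup\{e_0\}$. The cycle has exactly one edge in each row and in each column of every table. Since $q\geq3$, each $e\in H$ lies in a $2\times2$ subtable containing no other edge of $H$. Alternating signs on this subtable give a balanced vector $c_e$ with $c_e(e)=1$.

For an interval $J\subseteq[n]$, close the path formed by the edges $e_i$, $i\in J$, with a directed walk of length $\ell-1$. From the vector of edge multiplicities of this closed walk, subtract $c_e$ for each occurrence of an edge $e\in H$ in the added part. We obtain a balanced integer vector $c_J$ such that $c_J(e_i)$ is $1$ for $i\in J$ and $0$ otherwise, and $\sum_{e\in I}|c_J(e)|\leq3\ell$. Define
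\[ b(e)\eqdef\sum_{j=0}^\lambda\sum_{J\in\cJ_j}L_j|c_J(e)|,\qquad D\eqdef\sum_{e\in I}(2b(e)+1). \]
Since $|\cJ_j|\leq2^{\lambda-j}$, we have $D=O(N+\ell\lambda^4n)=O(\ell^5N)$.

Given $\rho\in S_I$, choose integers $z(e)$, $e\in I$, so that the intervals $[z(e)-b(e),z(e)+b(e)]$ are disjoint, lie in $[0,D]$, and appear in the order $\rho$. Extend $z$ to a balanced integer vector. Apply Lemma~\ref{lem:shift} with $a_i=z(e_i)$, and let $x=z+\sum_{j,J}\xi_{j,J}c_J$. The entries of $x$ on $H$ are distinct. Its entries on $I$ remain in their intervals, so they satisfy $\rho$. As $E\setminus I$ is a spanning tree, $\|x\|\leq ND$. We finish with the parity step of~\cite{BeeSch22}: the balanced vector $2x+\one_H$ is odd on $H$ and even elsewhere, so all its entries are distinct, and it still satisfies $\rho$ on $I$. By Lemma~\ref{lem:round}, it satisfies an extension $\pi$ of $\rho$ with $\len(\pi)=O(N^2D)=O(\ell^5N^3)$. Choosing one such extension for each $\rho$ gives the code.

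For the second claim, let $I$ be an information set of size $d$, and let $T=E\setminus I$. Because $\one$ is balanced, $|\Ein(U)|=|\Eout(U)|$ for all $U\subseteq V$. If $(V,T)$ were disconnected, with a component $U$, then a permutation of $I$ that ranks $\Ein(U)$ below $\Eout(U)$ would have no feasible extension. Hence, $T$ is a spanning tree. Its degrees are at most $2q$, so some edge $t\in T$ splits it into two parts with at least $(n-1)/(2q)$ vertices each: take the edge joining a centroid to its largest branch. Let $U$ be the part containing $\src(t)$, and let $u=|\Eout(U)|$. Each edge lies on at most $(\ell-1)q^{\ell-2}$ directed walks of length $\ell-1$. Counting such walks from $U$ to its complement gives
\[ u\geq\frac{|U|(n-|U|)}{(\ell-1)q^{\ell-2}}=\Omega(N/\ell). \]

Take a codeword that gives $\Ein(U)$ the $u$ lowest ranks within $I$, and gives $\Eout(U)\setminus\{t\}$ the $u-1$ highest. Let $x$ be a profile vector satisfying it, and let $x_0$ be the least entry of $x$ on $I$. For $1\leq i\leq u-1$, pair the edges of ranks $i$ and $d-u+i$ within $I$. The entries in each pair differ by at least $d-u$, and $d-u\geq(d-1)/2$ because $2u-1\leq d$. Balance at $U$ gives
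\[ 0\leq x(t)=x(\Ein(U))-x(\Eout(U)\setminus\{t\})\leq x_0-\frac{(u-1)(d-1)}2. \]
The string therefore has length at least $dx_0=\Omega(N^3/\ell)$.
\end{IEEEproof}

The extension in the first claim can be found in expected time polynomial in $N$, by repeating each round of Lemma~\ref{lem:shift} until it succeeds.

\subsection{The Worst Case}

All the codes above use strings of length polynomial in $N$. Our last result shows that this is impossible for the whole of $\Phi_{q,\ell}$.

\begin{theorem}
\label{th:worst}
For all $q\geq3$ and $\ell\geq3$,
\[ (q-1)^{q^{\ell-3}}\leq\max_{\pi\in\Phi_{q,\ell}}\len(\pi)\leq q^{q^{\ell-1}+3\ell}. \]
\end{theorem}
\begin{IEEEproof}
Let $v_1,\dots,v_m$, where $m=q^{\ell-3}$, be the vertices ending in $01$. No edge has both ends among them, and each is a leaf of $T_0$. At $v_i$ choose an incoming edge $f_i$ and an outgoing edge $f'_i$. Prescribe the value $-(q-1)q^i$ on $f_i$, and $q^i$ on the other incoming edges. Prescribe $(q-1)q^i$ on $f'_i$, and $-q^i$ on the other outgoing edges. These values balance $v_i$. Keep those prescribed outside $T_0$, put $0$ on the rest of $E\setminus T_0$, and take the balanced extension. Since $v_i$ is a leaf, its tree edge also receives the prescribed value. Adding a small multiple of a balanced vector with distinct entries breaks all ties while preserving strict inequalities, and defines a feasible permutation $\pi$.

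Let $x$ be any profile vector satisfying $\pi$. Put $D_0=1$ and $D_i=x(f'_i)-x(f_i)$. By balance at $v_i$, $D_i$ is a sum of $q-1$ terms $x(e)-x(e')$, where $e$ was prescribed $q^i$ and $e'$ was prescribed $-q^i$. Each term is at least $D_{i-1}$. For $i=1$ this holds by integrality, and for $i\geq2$ it holds because $\pi$ ranks $e$ above $f'_{i-1}$ and $e'$ below $f_{i-1}$. Hence, $D_m\geq(q-1)^m$, which proves the lower bound.

For the upper bound, let $\pi$ be feasible, and put $A_j=\{e:\pi(e)\geq j\}$ for $1\leq j<N$. Let $M$ be the $r\times N$ incidence matrix of $G_{q,\ell-1}$ with one row deleted, and let $M'$ have the columns $M\one_{A_j}$. Since $M\one=0$, the matrix $M'$ has rank $r$. By taking differences of columns, each $r\times r$ minor of $M'$ equals, up to sign, a determinant with columns $M\one_{B_1},\dots,M\one_{B_r}$ for disjoint sets $B_i$. By multilinearity and total unimodularity, its absolute value is at most
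\[ \prod_{i=1}^r|B_i|\leq(N/r)^r\leq\ee q^r\leq q^n. \]
The gaps between consecutive entries of a profile vector satisfying $\pi$ solve the system $M'y=0$, $y\geq\one$. This system therefore has a basic feasible solution, in which $y_j=1$ outside a set of $r$ independent columns. Multiply it by the absolute value of the determinant of those columns. By Cramer's rule, we obtain a solution in integers with $1\leq y_j\leq Nq^n$. Then $\one+\sum_jy_j\one_{A_j}$ is a profile vector satisfying $\pi$, and its entries sum to at most $N^3q^n$.
\end{IEEEproof}

Table~\ref{tab:comparison} compares the codes of this paper with those of~\cite{BeeSch22}.

\begin{table}[ht]
\caption{Code sizes, relative to the optimal systematic size $d!$, and string lengths}
\label{tab:comparison}
\[
\begin{array}{r|c|c|c}
\text{Source}&\text{Regime}&\text{Size}/d!&\text{Length}\\ \hline
\text{\cite{BeeSch22}, systematic}&\text{all }q,\ell&1&\leq q^{5\ell}\\
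\text{\cite{BeeSch22}, non-systematic}&q\text{ fixed}&O(N)&\text{not stated}\\
\text{Theorem~\ref{th:sys}, systematic}&q\text{ fixed}&1&O(\ell^5q^{3\ell})\\
\text{Theorem~\ref{th:short}}&q\text{ fixed}&(q!)^{n/q}\ee^{-\varepsilon n}&O(q^{2\ell})\\
\text{Theorem~\ref{th:lower}}&q\to\infty&((1-o(1))\ee q\ln q)^n&\leq q^{10\ell}\\
\text{Theorem~\ref{th:upper}, upper bound}&q\to\infty&((1+o(1))\ee q\ln q)^n&\text{any}
\end{array}
\]
\end{table}

\section{Conclusion}
\label{sec:conc}

We showed that the fraction of feasible permutations is $\Theta(\log q)^n/n!$ over the whole parameter range, with base asymptotic to $\ln q$. This fixes the limiting rate at $1-\frac1q$ for every alphabet of size $q\geq3$. That rate is attained with strings of length $O(q^{2\ell})$, by codes exponentially larger than any systematic code, whereas optimal systematic codes need length $q^{(3+o(1))\ell}$.

Some questions remain open. For fixed $q$ we have not determined $\lim_{\ell\to\infty}\gamma_{q,\ell}$, nor shown that it exists. For $q=4$, Theorem~\ref{th:short} and Theorem~\ref{th:upper} with $t=\ln10$ give
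\[ 0.23\leq\liminf_{\ell\to\infty}\gamma_{4,\ell}\leq\limsup_{\ell\to\infty}\gamma_{4,\ell}\leq3.51, \]
while the codes of~\cite{BeeSch22} give the lower bound $27/256\approx0.105$. It would also be useful to have efficient encoders matching Theorems~\ref{th:lower} and~\ref{th:short}, and to remove the gap of $\ell^6$ in Theorem~\ref{th:sys}. Finally, we do not know whether a uniformly random feasible permutation can typically be realized by a string of length polynomial in $q^\ell$.

\begin{thebibliography}{99}

\bibitem{VanDeb51}
T.~van Aardenne-Ehrenfest and N.~G. de~Bruijn, ``Circuits and trees in oriented linear graphs,'' \emph{Simon Stevin}, vol.~28, pp.~203--217, 1951.

\bibitem{And55}
T.~W. Anderson, ``The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities,'' \emph{Proc. Amer. Math. Soc.}, vol.~6, pp.~170--176, 1955.

\bibitem{BeeSch22}
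N.~Beeri and M.~Schwartz, ``Improved rank-modulation codes for DNA storage with shotgun sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~6, pp.~3719--3730, 2022. Results are quoted from the preprint arXiv:2101.06033.

\bibitem{BolRad95}
B.~Bollob\'as and A.~J. Radcliffe, ``Defect Sauer results,'' \emph{J. Combin. Theory Ser. A}, vol.~72, pp.~189--208, 1995.

\bibitem{Cov67}
T.~M. Cover, ``The number of linearly inducible orderings of points in $d$-space,'' \emph{SIAM J. Appl. Math.}, vol.~15, no.~2, pp.~434--439, 1967.

\bibitem{KabVysZap17}
Z.~Kabluchko, V.~Vysotsky, and D.~Zaporozhets, ``Convex hulls of random walks, hyperplane arrangements, and Weyl chambers,'' \emph{Geom. Funct. Anal.}, vol.~27, pp.~880--918, 2017.

\bibitem{KiaPulMil16}
H.~M. Kiah, G.~J. Puleo, and O.~Milenkovic, ``Codes for DNA sequence profiles,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, pp.~3125--3146, 2016.

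\bibitem{LeiMagRao94}
F.~T. Leighton, B.~M. Maggs, and S.~B. Rao, ``Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps,'' \emph{Combinatorica}, vol.~14, pp.~167--186, 1994.

\bibitem{RavSchYaa19}
N.~Raviv, M.~Schwartz, and E.~Yaakobi, ``Rank-modulation codes for DNA storage with shotgun sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, pp.~50--64, 2019.

\bibitem{RudVer08}
M.~Rudelson and R.~Vershynin, ``The Littlewood--Offord problem and invertibility of random matrices,'' \emph{Adv. Math.}, vol.~218, pp.~600--633, 2008.

\bibitem{Sch86}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Zas75}
T.~Zaslavsky, ``Facing up to arrangements: Face-count formulas for partitions of space by hyperplanes,'' \emph{Mem. Amer. Math. Soc.}, no.~154, 1975.

\end{thebibliography}

\end{document}
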